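\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathfrak{F}_0}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\yyy}{\mathbf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Elementary proofs for groups of null sequences]{Elementary proofs of Gabriyelyan's theorems on groups of null sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\FF(X)$ be the group of null sequences in an Abelian topological group $X$, with the topology of uniform convergence. Gabriyelyan proved that, for locally compact $X$, each of nine properties of $\FF(X)$, among them nuclearity and the Schwartz, Glicksberg and Schur properties, holds exactly when $X$ is totally disconnected. We give a short proof of this theorem from textbook facts. It needs neither the decomposition $X\cong\RR^n\times X_0$, nor a description of the dual of $\FF(X)$, nor any previously known theorem of Glicksberg type. We also give short proofs of his two companion theorems, on compactness properties and on the monotheticity of $\FF(X)$.
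\end{abstract}

\maketitle

\section{Introduction}

{\bf Notation and background}.
Groups are Abelian and, unless we say otherwise, Hausdorff. For a topological group $X$ we write $\mathcal{N}(X)$ for the family of open neighborhoods of zero, $C(X)$ for the component of zero, and $\widehat{X}$ for the group of continuous characters $X\to\TT$. Put $\TT_+:=\{z\in\TT:\mathrm{Re}\,z\geq 0\}$. Then
\begin{equation}\label{eT}
z^k\in\TT_+ \mbox{ for all } k\in\NN \quad\Longrightarrow\quad z=1.
\end{equation}

(A) {\it Respected properties}.
Suppose that $\widehat{G}$ separates the points of $G$, and let $G^+$ be $G$ with the weakest topology making all $\chi\in\widehat{G}$ continuous (the {\it Bohr topology}). One says that $G$ {\it respects} a property if the subsets having it are the same in $G$ and in $G^+$. The {\it Schur property} means that the convergent sequences are the same. A subset of a space is {\it functionally bounded} if each continuous real function on the space is bounded on it. Compact, countably compact, sequentially compact and pseudocompact subsets are all functionally bounded.

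Locally compact Abelian (LCA) groups respect compactness by Glicksberg \cite{Gli}, and functional boundedness by Trigos-Arrieta \cite{Tri}. There are theorems of this type for nuclear groups \cite{BaMP}, locally quasi-convex Schwartz groups \cite{Aus} and locally quasi-convex locally $k_\omega$-groups \cite{FHT}. Implications between the respected properties are studied in \cite{GaMAP}. The definitions of nuclear and Schwartz groups are recalled in Section \ref{secNuc}.

(B) {\it Null sequences}.
Let $c_0(X)$ be the group of sequences in $X$ that tend to zero. The sets
\[
[U]:=U^\NN\cap c_0(X),\qquad U\in\mathcal{N}(X),
\]
are a base at zero for a group topology, and the resulting topological group is denoted by $\FF(X)$; see \cite{DMPT}. Let $\pi_n:\FF(X)\to X$ be the $n$th coordinate map, and let $\nu_n(x)$ be the sequence with $n$th term $x$ and all other terms zero. If characters separate the points of $X$, their compositions with the $\pi_n$ separate the points of $\FF(X)$. If $X$ is complete, for instance locally compact, then so is $\FF(X)$, because a uniform limit of null sequences is null.

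(C) {\it Tools}.
Apart from basic topology and integration, our proofs use only the following classical results.

\begin{fact}[see \cite{HR}]\label{fact}
\mbox{}
\begin{enumerate}
\item[{\rm (a)}] The continuous characters of an LCA group separate its points.
\item[{\rm (b)}] In a totally disconnected LCA group the open subgroups form a base at zero.
\item[{\rm (c)}] A compact group has a Haar probability measure, and every non-trivial continuous character has integral $0$.
\item[{\rm (d)}] A compact metrizable group has only countably many continuous characters.
\end{enumerate}
\end{fact}

{\bf The main results}.
The three theorems below are due to Gabriyelyan \cite{Ga}. Numbers and comparisons refer to the text of June 2013. Our chief aim is a simpler proof of the central one.

\begin{theorem}[{\cite[Theorem 1.10]{Ga}}]\label{tMain}
For an LCA group $X$ and $G:=\FF(X)$, the following conditions are equivalent:
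\begin{enumerate}
\item[{\rm (i)}] $X$ is totally disconnected;
\item[{\rm (ii)}] $G$ embeds into a product of LCA groups;
\item[{\rm (iii)}] $G$ is nuclear;
\item[{\rm (iv)}] $G$ is a Schwartz group;
\item[{\rm (v)}] $G$ respects compactness;
\item[{\rm (vi)}] $G$ has the Schur property;
\item[{\rm (vii)}] $G$ respects countable compactness;
\item[{\rm (viii)}] $G$ respects sequential compactness;
\item[{\rm (ix)}] $G$ respects pseudocompactness;
\item[{\rm (x)}] $G$ respects functional boundedness;
\item[{\rm (xi)}] every functionally bounded subset of $G^+$ has compact closure in $G$.
\end{enumerate}
\end{theorem}

Condition (xi) is the final clause of the original statement.

The proof in \cite{Ga}, which is the only proof of the whole theorem that we know, draws on several substantial results. To reach (i) it splits $X$ as $\RR^n\times X_0$ and uses the computation of the dual of $\FF(X_0)$ from \cite{GaRef}. From (iv) it first passes to (v) by Au{\ss}enhofer's theorem \cite{Aus}. For (xi) it combines Trigos-Arrieta's theorem with the description of the compact subsets of $\FF(X)$ from \cite{GaChar}; the theorem of \cite{BaMP} on nuclear groups is mentioned there as an alternative.

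We use none of these results. Two short lemmas take their place. Lemma \ref{lUnit} applies (\ref{eT}) to the elements $\nu_n(u)$ with $u$ near zero, and then passes to $C(X)$, which lies in every open subgroup. This leads from each of the other conditions back to (i). Lemma \ref{lCosets} writes down an unbounded Bohr-continuous function, and this gives (xi).

For completeness we also prove the other two main theorems of \cite{Ga}. The terms in them are defined in Sections \ref{secTop} and \ref{secMon}.

\begin{theorem}[{\cite[Theorem 1.9]{Ga}}]\label{tTop}
Each of the following properties holds for an Abelian topological group $X$ if and only if it holds for $\FF(X)$: {\rm (i)} being an $(E)$-space; {\rm (ii)} being strictly angelic; {\rm (iii)} being a \v{S}-space.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.11]{Ga}}]\label{tMon}
Suppose that $X\neq\{0\}$ is compact, connected and metrizable, and put $G:=\FF(X)$. Then:
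\begin{enumerate}
\item[{\rm (i)}] $G$ is a connected monothetic Polish group, and it is not a Schwartz group;
\item[{\rm (ii)}] $G$ neither has the Schur property nor respects compactness;
\item[{\rm (iii)}] $c_0(G)$ is $\mathfrak{g}$-closed in $G^\NN$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis $X\neq\{0\}$ is tacit in \cite{Ga}. Monotheticity is proved there by an inductive construction of compact sets of positive Haar measure. We use instead a known Baire category method, applied to $L^0(\TT)$ in \cite[Proposition 2.4]{MT}. The case $X=\TT$ is due to Rolewicz \cite{Rol}; see also \cite[Theorem 3.2]{MP}. For item (iii) we keep Gabriyelyan's argument, which is already short.
\end{remark}

Section \ref{secAux} contains the lemmas for Theorem \ref{tMain}, and Section \ref{secMain} completes its proof. Sections \ref{secTop} and \ref{secMon} treat the companion theorems.

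\section{Auxiliary results}\label{secAux}

\subsection{Functionally bounded sets in the Bohr topology}

The statement of the first lemma is known: see \cite[Lemma 4.4]{Tri} for discrete groups and \cite{Ga} for the form below. In our proof, the integration step is the classical argument for the Schur property of discrete groups. The last step is modelled on the familiar proof that functionally bounded sets are relatively compact in a Tychonoff space with a coarser metrizable topology.

\begin{lemma}\label{lCosets}
Suppose that $\widehat{G}$ separates the points of $G$, and let $H$ be an open subgroup of $G$. Then a functionally bounded subset $E$ of $G^+$ meets only finitely many cosets of $H$.
\end{lemma}

\begin{proof}
Suppose that $a_1,a_2,\ldots\in E$ lie in distinct cosets. Separating each pair of them by a character of the discrete group $G/H$, we get a homomorphism $h:G\to\TT^\NN$, trivial on $H$, for which the points $t_n:=h(a_n)$ are distinct. Let $\rho$ be a metric for the compact group $\TT^\NN$. After passing to a subsequence, $t_n\to t$ and $t_n\neq t$ for all $n$.

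Let $\Gamma$ be the group of {\it all} homomorphisms $\TT^\NN\to\TT$, continuous or not. It is compact in the topology of pointwise convergence, and Fact \ref{fact}(a),(c) gives
\[
\int_\Gamma\psi(t_nt^{-1})\,d\psi=0\qquad(n\in\NN).
\]
By dominated convergence, the integrands cannot tend to $1$ at every $\psi$. So, after passing to a further subsequence, $\psi(t_n)\to z\neq\psi(t)$ for some $\psi\in\Gamma$ and $z\in\TT$. Put
\[
f(y):=\rho(h(y),t)+|\psi(h(y))-z|\qquad(y\in G).
\]
The coordinates of $h$ and the map $\psi\circ h$ are characters trivial on the open subgroup $H$. Hence they belong to $\widehat{G}$, and $f$ is continuous on $G^+$. The two summands never vanish together, while $f(a_n)\to0$. Thus $1/f$ is continuous on $G^+$ and unbounded on $E$, a contradiction.
\end{proof}

\subsection{The sequences $(\nu_n(x))$}

These sequences are also the test objects in \cite{Ga}. In this subsection $X$ is any Abelian topological group and $G:=\FF(X)$.

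\begin{lemma}\label{lUnit}
Let $x\in C(X)$.
\begin{enumerate}
\item[{\rm (1)}] $\chi(\nu_n(x))\to1$ for every $\chi\in\widehat{G}$.
\item[{\rm (2)}] If $G$ is a Schwartz group, then $\xi(x)=1$ for every $\xi\in\widehat{X}$.
\end{enumerate}
\end{lemma}

Here $G$ is a {\it Schwartz group} \cite{ACDT} if for each neighborhood $W$ of zero there are a neighborhood $W'$ of zero and finite sets $F_k\subseteq G$ such that
\[
W'\subseteq F_k+W_{(k)}\quad(k\in\NN),\qquad\mbox{where } W_{(k)}:=\{y: y,2y,\dots,ky\in W\}.
\]

\begin{proof}
(1) Choose $U\in\mathcal{N}(X)$ with $\chi([U])\subseteq\TT_+$. Let $u\in U$, and let $z$ be the limit of a subsequence $\chi(\nu_{n_j}(u))$. For every $k$ the sums $\nu_{n_{j+1}}(u)+\dots+\nu_{n_{j+k}}(u)$ lie in $[U]$, and their images under $\chi$ tend to $z^k$ as $j\to\infty$. Hence $z^k\in\TT_+$ for all $k$, and $z=1$ by (\ref{eT}). So the subgroup $\{u\in X:\chi(\nu_n(u))\to1\}$ contains $U$. It is therefore open and closed, and it contains $C(X)$.

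(2) Choose $U\in\mathcal{N}(X)$ with $\xi(U-U)\subseteq\TT_+$. Take $V\in\mathcal{N}(X)$ and finite sets $F_k$ with $[V]\subseteq F_k+[U]_{(k)}$ for all $k$. Let $v\in V$ and $k\in\NN$. For some $n\neq m$ the elements $\nu_n(v)$ and $\nu_m(v)$ lie in the same translate of $[U]_{(k)}$, so $k(\nu_n(v)-\nu_m(v))\in[U]-[U]$. The $n$th coordinate gives $kv\in U-U$. As $k$ was arbitrary, $\xi(v)=1$ by (\ref{eT}). So $\ker\xi$ is open, and it contains $C(X)$.
\end{proof}

\begin{lemma}\label{lUnb}
If $x\in X\setminus\{0\}$, then $\{\nu_n(x):n\in\NN\}$ is not functionally bounded in $G$.
\end{lemma}

\begin{proof}
By complete regularity there are $V\in\mathcal{N}(X)$ and a continuous $g:X\to[0,1]$ with $g(x)=1$ and $g=0$ on $V+V$. Put $f(\yyy):=\sum_n n\,g(y_n)$ for $\yyy=(y_n)\in G$. On $\yyy+[V]$ only the finitely many terms with $y_n\notin V$ can be non-zero. So $f$ is continuous, and $f(\nu_n(x))=n$.
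\end{proof}

\subsection{Nuclear and Schwartz groups}\label{secNuc}

The next lemma is standard (see \cite[\S7]{Ban} and \cite{ACDT}) and is quoted without proof in \cite{Ga}. We verify it from the definitions, so that no theory of nuclear groups is needed.

For symmetric convex subsets $A,B$ of a real vector space, $d_k(A,B)$ is the infimum of all $\varepsilon>0$ such that $A\subseteq\varepsilon B+L$ for some subspace $L$ with $\dim L<k$. A group $G$ is {\it nuclear} \cite{Ban} if for all $W\in\mathcal{N}(G)$, $c>0$ and $m\in\NN$ there are a real vector space, symmetric convex subsets $A,B$ and a subgroup $K$ of it, and a homomorphism $\varphi:K\to G$ such that $d_k(A,B)\leq ck^{-m}$ for all $k$, the set $\varphi(K\cap A)$ is a neighborhood of zero, and $\varphi(K\cap B)\subseteq W$. Schwartz groups were defined after the statement of Lemma \ref{lUnit}.

\begin{lemma}\label{lNuc}
Let $G$ be an Abelian topological group.
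\begin{enumerate}
\item[{\rm (1)}] If the open subgroups form a base at zero, then $G$ embeds into a product of discrete groups and is nuclear.
\item[{\rm (2)}] If $G$ embeds into a product of LCA groups or is nuclear, then $G$ is a Schwartz group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The diagonal map $G\to\prod_H G/H$, with $H$ running over the open subgroups, is an embedding. Given $W$, take an open subgroup $H\subseteq W$. Let $A=B$ be the whole vector space $\RR^{(H)}$ with basis $H$, and let $\varphi$ be the natural map of $K:=\ZZ^{(H)}$ onto $H$. Then $d_k(A,B)=0$ for all $k$.

(2) Fix $W\in\mathcal{N}(G)$. In the first case, projection to a finite subproduct gives a continuous homomorphism $q$ from $G$ to an LCA group, and a compact neighborhood $O$ of zero in that group, with $W':=q^{-1}(O)\subseteq W$. As $q(W')$ is precompact, there are finite sets $F_k\subseteq W'$ with $q(W')\subseteq q(F_k)+O_{(k)}$. Then $W'\subseteq F_k+W_{(k)}$.

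In the second case take $A,B,K,\varphi$ for $c=m=1$, and let $p$ be the Minkowski seminorm of $B$ on its linear span. We have $A\subseteq2B$. Hence, for each $\varepsilon>0$, there is a finite-dimensional $L$ with $A\subseteq\varepsilon B+(L\cap(2+\varepsilon)B)$. It follows that $A$, and so $K\cap A$, is totally bounded for $p$. Choose a finite $F_k\subseteq K\cap A$ such that each $a\in K\cap A$ satisfies $p(a-a')<1/k$ for some $a'\in F_k$. Then $j(a-a')\in K\cap B$ for $1\leq j\leq k$, whence $\varphi(K\cap A)\subseteq\varphi(F_k)+W_{(k)}$.
\end{proof}

\section{Proof of Theorem \ref{tMain}}\label{secMain}

Under (i), Fact \ref{fact}(b) shows that the open subgroups $[H]$, with $H$ an open subgroup of $X$, form a base at zero in $G$.

{\it Equivalence of {\rm (i)--(iv)}.}
By Lemma \ref{lNuc}, (i) implies (ii) and (iii), and each of these implies (iv). If (iv) holds, then $C(X)=\{0\}$ by Lemma \ref{lUnit}(2) and Fact \ref{fact}(a). This is (i).

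{\it {\rm (i)} implies {\rm (xi)}.}
Since the open subgroups form a base at zero, Lemma \ref{lCosets} says that a functionally bounded subset of $G^+$ is precompact in $G$. Its closure is compact because $G$ is complete.

{\it {\rm (xi)} implies {\rm (v)--(x)}.}
Each property in question passes from $G$ to $G^+$ by continuity. Conversely, let $E$ have one of them in $G^+$; for (vi), let $E$ be a convergent sequence together with its limit. Then $E$ is functionally bounded in $G^+$, so it lies in a compact subset $K$ of $G$. This proves (x). As $G^+$ is Hausdorff, $G$ and $G^+$ induce the same topology on $K$, and hence on $E$. This proves (v)--(ix).

{\it Each of {\rm (v)--(x)} implies {\rm (i)}.}
Suppose that $0\neq x\in C(X)$. By Lemma \ref{lUnit}(1), $\nu_n(x)\to0$ in $G^+$. So in $G^+$ the set $\{0\}\cup\{\nu_n(x):n\in\NN\}$ is a convergent sequence with its limit, and it has all the properties in (v)--(x). In $G$ it has none of them, since it is not functionally bounded by Lemma \ref{lUnb}. Thus (v)--(x) all fail.
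\qed

\section{Proof of Theorem \ref{tTop}}\label{secTop}

A subset of a Hausdorff space $Y$ is {\it relatively countably compact} if each of its infinite subsets has a cluster point in $Y$. One calls $Y$
\begin{enumerate}
\item[--] an {\it $(E)$-space} if all such subsets have compact closure;
\item[--] {\it strictly angelic} if it is an $(E)$-space, each point in the closure of such a subset is the limit of a sequence from that subset, and all separable compact subspaces are first countable;
\item[--] a {\it \v{S}-space} if all compact subsets are sequentially compact.
\end{enumerate}
These properties pass to closed subspaces, and hence from $\FF(X)$ to $X\cong\nu_1(X)$. The converse rests on a variant of the compactness criterion of \cite{GaChar}.

\begin{lemma}\label{lBox}
Let $E$ be relatively countably compact in $\FF(X)$, and put $P:=\prod_n\overline{\pi_n(E)}$. Then $E\subseteq P\subseteq c_0(X)$, and $\FF(X)$ induces the product topology on $P$.
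\end{lemma}

\begin{proof}
Given $U\in\mathcal{N}(X)$, take a symmetric $V\in\mathcal{N}(X)$ with $V+V+V\subseteq U$. There is a finite $F\subseteq E$ with $E\subseteq F+[V]$. Otherwise $E$ would contain a sequence whose pairwise differences lie outside $[V]$, and such a sequence has no cluster point. For all large $n$ we have $\pi_n(F)\subseteq V$, and so $\overline{\pi_n(E)}\subseteq U$. Thus $P\subseteq c_0(X)$. Moreover, outside a fixed finite set of coordinates any two points of $P$ differ by elements of $U-U$. So pointwise convergence in $P$ is uniform.
\end{proof}

Let $E$ and $P$ be as in the lemma.

(i) Each $\pi_n(E)$ is relatively countably compact. So if $X$ is an $(E)$-space, then $P$ is compact, and so is $\overline{E}\subseteq P$.

(iii) If $X$ is a \v{S}-space and $E$ is compact, the factors of $P$ are sequentially compact. By the diagonal argument so are $P$ and its closed subset $E$.

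(ii) Let $X$ be strictly angelic. By (i), $\FF(X)$ is an $(E)$-space and $P$ is compact. One could now quote the theorem of Govaerts \cite{Gov} that countable products of strictly angelic spaces are strictly angelic. We argue directly instead, adapting the usual proof of Malykhin's theorem on the tightness of products \cite{Mal}.

If $E$ is compact and separable, so are the factors of $P$. They are then first countable, and hence so are $P$ and $E$. For general $E$ it therefore suffices to show that each $\xxx\in\overline{E}$ lies in the union $B$ of the closures of the countable subsets of $E$. Note that $B$ contains the cluster points of all its sequences.

Put $B_n:=\{\yyy\in B:y_i=x_i\mbox{ for } i\leq n\}$, so that $B_0=B$ and $\xxx\in\overline{B_0}$. Suppose that $\xxx\in\overline{B_{n-1}}$, and let $W$ be a closed neighborhood of $\xxx$ in $P$. Then $x_n$ is in the closure of the relatively compact set $\pi_n(B_{n-1}\cap W)$. So some sequence in $B_{n-1}\cap W$ has $n$th coordinates tending to $x_n$. It has a cluster point in $P$, and this point lies in $B_n\cap W$. By induction, $\xxx\in\overline{B_n}$ for all $n$. Choosing one point from each $B_n$, we get a sequence in $B$ that converges to $\xxx$. Thus $\xxx\in B$.
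\qed

\section{Proof of Theorem \ref{tMon}}\label{secMon}

A group is {\it monothetic} if it has a {\it topological generator}, that is, an element generating a dense subgroup. A subgroup $H$ of $Y$ is {\it $\mathfrak{g}$-closed} if for each $y\in Y\setminus H$ some sequence in $\widehat{Y}$ tends to $1$ at every point of $H$ but not at $y$.

(i), (ii) Since $X$ is not totally disconnected, the negative assertions follow from Theorem \ref{tMain}. The subgroups $K_m:=\nu_1(X)+\dots+\nu_m(X)\cong X^m$ are compact, connected and metrizable. They increase, and their union is dense in the complete metrizable group $G$. So $G$ is connected and Polish.

The topological generators of $K_m$ are dense in $K_m$ (a classical fact, cf.\ \cite{HS}). Indeed, $K_m$ has no proper open subgroup, so the kernels of its countably many non-trivial continuous characters are nowhere dense. By Baire's theorem the points $z$ outside all these kernels form a dense set. Each such $z$ is a topological generator, by Fact \ref{fact}(a) applied to $K_m/\overline{\langle z\rangle}$.

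For a non-empty open $W\subseteq G$, consider the open set
\[
D_W:=\{z\in G: kz\in W\mbox{ for some } k\in\ZZ\}.
\]
If $O\subseteq G$ is open and non-empty, some $K_m$ meets both $O$ and $W$, and a topological generator of $K_m$ chosen in $O$ belongs to $D_W$. So $D_W$ is dense. By Baire's theorem some point lies in $D_W$ for every $W$ in a countable base of $G$. This point is a topological generator of $G$.

(iii) Let $(\yyy^n)_n\in G^\NN\setminus c_0(G)$. There are $U\in\mathcal{N}(X)$, indices $n_1<n_2<\cdots$ and indices $k_l$ such that $\pi_{k_l}(\yyy^{n_l})\notin U$ for all $l$. By compactness this sequence in $X$ has a cluster point $y\neq0$. Choose $\xi\in\widehat{X}$ with $\xi(y)\neq1$, and define continuous characters of $G^\NN$ by
\[
u_l\big((\xxx^n)_n\big):=\xi\big(\pi_{k_l}(\xxx^{n_l})\big).
\]
If $\xxx^n\to0$ in $G$, then $\pi_{k_l}(\xxx^{n_l})\to0$ in $X$. So $u_l\to1$ on $c_0(G)$. At $(\yyy^n)_n$ the values of $u_l$ cluster at $\xi(y)\neq1$.
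\qed

\end{document}
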